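\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\skipped}[1]{\stackrel{#1}{\check{\cdots}}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Alt}{Alt}

\title{\bf Variational forms, Lie conformal algebra cochains\\
and the Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of De Sole and Kac which identifies
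the variational complex, together with its Cartan calculus,
with the cohomology complex of an abelian Lie conformal algebra.
The isomorphism is written as a determinant.
Expanding it along the first row matches the differentials,
and expanding it along the first column matches the contractions.
\end{abstract}

\section*{Introduction.}

A variational form is a differential form taken modulo total derivatives.
A Lie conformal algebra cochain is a skew-symmetric multilinear function
with polynomial values.
De Sole and Kac \cite{DK1} discovered that the complex of variational forms
is a special case of the complex of cochains.
The purpose of this note is to prove their theorem directly.

Recall that an \emph{algebra of differentiable functions}
in the variables $u_i$, $i\in I=\{1,\dots,\ell\}$,
is a commutative associative unital algebra $\mc V$ equipped with a derivation $\partial$
and with pairwise commuting derivations $\frac{\partial}{\partial u_i^{(n)}}$
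($i\in I$, $n\in\mb Z_+$).
Each $f\in\mc V$ must be killed by almost all of the latter, and
\begin{equation}\label{eq:comm}
\Big[\frac{\partial}{\partial u_i^{(n)}},\partial\Big]
=\frac{\partial}{\partial u_i^{(n-1)}}\,,
\end{equation}
with the convention that $\frac{\partial}{\partial u_i^{(-1)}}=0$.
Let $\tilde\Omega^\bullet$ be the exterior algebra over $\mc V$
on the symbols $\delta u_i^{(n)}$.
It has an odd derivation $\delta$, and an even derivation extending $\partial$,
determined by
$$
\delta f=\sum_{i,n}\frac{\partial f}{\partial u_i^{(n)}}\,\delta u_i^{(n)}\,,\qquad
\delta(\delta u_i^{(n)})=0\,,\qquad
\partial(\delta u_i^{(n)})=\delta u_i^{(n+1)}\,.
$$
The \emph{variational complex} is the quotient
$\Omega^\bullet(\mc V)=\tilde\Omega^\bullet/\partial\tilde\Omega^\bullet$,
in which the class of $\omega$ is written $\tint\omega$.
The Lie algebra $\mf g^\partial$ of evolutionary vector fields acts on it
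by contractions and Lie derivatives, making it a \emph{$\mf g^\partial$-complex}.

On the other side, consider $R=\bigoplus_{i\in I}\mb F[\partial]u_i$
as a Lie conformal algebra \cite{K} whose $\lambda$-bracket is zero.
An element $a=\sum_i\alpha_i(\partial)u_i$ of $R$ acts on $\mc V$ by
\begin{equation}\label{eq:action}
a_\lambda f=\sum_{i,n}\alpha_i(-\lambda)\lambda^n\frac{\partial f}{\partial u_i^{(n)}}\,,
\end{equation}
and \eqref{eq:comm} gives $a_\lambda(\partial f)=(\partial+\lambda)a_\lambda f$.
To this module one attaches the complex $C^\bullet(R,\mc V)$ of poly $\lambda$-brackets.
The Lie algebra $C_1$ of $1$-chains acts on it by contractions and Lie derivatives.
The full definitions are recalled in Sections \ref{sec:C} and \ref{sec:Omega}.

\begin{theorem}[{\cite[Theorem 0.1]{DK1}}]\label{th:main}
For every algebra of differentiable functions $\mc V$
there is an isomorphism of Lie algebras $C_1\simeq\mf g^\partial$
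and, with this identification, an isomorphism of $\mf g^\partial$-complexes
$\Omega^\bullet(\mc V)\simeq C^\bullet(R,\mc V)$.
\end{theorem}

The proof occupies Section \ref{sec:proof}.
We pair $1$-forms with elements of $R$, and send the form
$f\,\xi_1\wedge\cdots\wedge\xi_k$ to the cochain
$$
(a_1,\dots,a_k)\,\mapsto\,
f\det\big(\langle\xi_r,a_s\rangle_{\lambda_s}\big)_{r,s=1}^k
\qquad\text{modulo the image of }\ \partial+\lambda_1+\cdots+\lambda_k\,.
$$
Antisymmetrization shows that this map is onto and that its kernel is $\partial\tilde\Omega^k$.
The formulas for the differential and for the contractions of cochains
are then the Laplace expansions along the first row and the first column.

The proof in \cite{DK1} passes through the basic and reduced complexes
$\tilde\Gamma^\bullet$ and $\Gamma^\bullet$ of \cite{BKV}.
Poly $\lambda$-brackets are lifted to skew-symmetric basic cochains (Section 1.4 there),
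and $\tilde\Gamma^\bullet$ is identified with $\tilde\Omega^\bullet$ (Section 4.4).
In between, spaces of chains, Lie brackets and contractions are constructed
for $\tilde\Gamma^\bullet$, $\Gamma^\bullet$ and $C^\bullet$,
and compared with each other (Sections 3.2--3.8).
De Sole, Hekmati and Kac \cite{DHK} obtain the theorem
by reducing a topological calculus structure of the annihilation Lie algebra.
We use no intermediate complex.
We also need not know in advance that $C_1$ is a Lie algebra,
that $C^\bullet(R,\mc V)$ is a complex, or that the Cartan relations hold in it,
since all this follows from the argument.
The longer methods do yield more, namely results on other Lie conformal algebras
and, in \cite{DHK}, the action of polyvector fields. We do not treat these.

Our isomorphism is the same map as the one in \cite{DK1},
and the ingredients of the proof are known.
The encoding of derivatives by powers of auxiliary variables
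is the symbolic method of Gelfand and Dikii \cite{GD}.
It is applied to forms, together with antisymmetrization, in \cite[Section 4.4]{DK1}.
Related explicit descriptions of the variational complex
appear in \cite[Section 3]{BDK}, \cite{DK2}
and, in a noncommutative setting, \cite[Section 3.6]{DKV}.
Cochains with values modulo $\partial+\lambda_1+\cdots+\lambda_k$
are used in \cite{BDAK}, \cite{DK2} and \cite[Section 2.2]{BDSK}.
Determinants are the classical way to turn exterior forms into alternating functions.
Our contribution is the observation that, once the isomorphism is written as a determinant,
the whole theorem can be read off from it.

Throughout, $\mb F$ is a field of characteristic zero and tensor products are over $\mb F$.
We abbreviate $C^k=C^k(R,\mc V)$ and $\Omega^k=\Omega^k(\mc V)$.

\section{The Lie conformal algebra complex.}\label{sec:C}

\subsection{Poly $\lambda$-brackets and $1$-chains.}\label{sec:defC}

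Here are the definitions of \cite[Sections 1.2, 1.3, 3.6, 3.8]{DK1}
in the case of the $R$-module $\mc V$.
Put $\lambda_k^\dagger=-\lambda_1-\cdots-\lambda_{k-1}-\partial$.
When it is substituted for $\lambda_k$, the operator $\partial$ acts on the coefficients.
One sets $C^0=\mc V/\partial\mc V$.
For $k\geq1$, the space $C^k$ consists of the linear maps
$c:R^{\otimes k}\to\mc V[\lambda_1,\dots,\lambda_{k-1}]$, written
$\{{a_1}_{\lambda_1}\cdots{a_{k-1}}_{\lambda_{k-1}}a_k\}_c$, with two properties:
\begin{enumerate}
\item[B1.] replacing $a_s$ by $\partial a_s$ multiplies the bracket
by $-\lambda_s$ if $s<k$, and by $-\lambda_k^\dagger$ if $s=k$;
\item[B2.] permuting the pairs $(a_s,\lambda_s)$ by $\sigma\in S_k$,
and then substituting $\lambda_k^\dagger$ for $\lambda_k$,
multiplies the bracket by $\sign(\sigma)$.
\end{enumerate}
The differential is $(d\tint f)(a)=a_{-\partial}f$ on $C^0$, and for $k\geq1$ it is
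\begin{equation}\label{eq:d-old}
\begin{split}
\{{a_1}_{\lambda_1}\cdots{a_k}_{\lambda_k}a_{k+1}\}_{dc}
={}&\sum_{s=1}^k(-1)^{s+1}{a_s}_{\lambda_s}
\{{a_1}_{\lambda_1}\skipped{s}{a_k}_{\lambda_k}a_{k+1}\}_c\\
&+(-1)^k{a_{k+1}}_{\lambda_{k+1}^\dagger}
\{{a_1}_{\lambda_1}\cdots{a_{k-1}}_{\lambda_{k-1}}a_k\}_c\,.
\end{split}
\end{equation}

For a polynomial $p(\lambda)=\sum_nf_n\lambda^n$ and $g\in\mc V$, write
$p(\partial)_\to g=\sum_nf_n\,\partial^ng$.
The space of $1$-chains is $C_1=(R\otimes\mc V)/\partial(R\otimes\mc V)$,
where $\partial(a\otimes g)=\partial a\otimes g+a\otimes\partial g$.
We regard it as even (in \cite{DK1} it is then denoted $\Pi C_1$). Its bracket is
\begin{equation}\label{eq:bracket}
[a\otimes g,b\otimes h]
=b\otimes(a_\partial h)_\to g-a\otimes(b_\partial g)_\to h\,.
\end{equation}
The contraction $\iota_{a\otimes g}$ vanishes on $C^0$,
sends $c\in C^1$ to $\tint c(a)g$, and for $k\geq2$ is given by
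\begin{equation}\label{eq:i-old}
\{{a_2}_{\lambda_2}\cdots{a_{k-1}}_{\lambda_{k-1}}a_k\}_{\iota_{a\otimes g}c}
={\{a_\partial\,{a_2}_{\lambda_2}\cdots{a_{k-1}}_{\lambda_{k-1}}a_k\}_c}_\to\,g\,.
\end{equation}
Until Section \ref{sec:end} we treat these merely as formulas:
$dc$ and $\iota_{a\otimes g}c$ are multilinear maps,
and \eqref{eq:bracket} is an operation on $R\otimes\mc V$.

\subsection{The symmetric form of the definitions.}\label{sec:symm}

The special role of the last argument disappears if we let, for $k\geq0$,
$$
\nabla_k=\partial+\lambda_1+\cdots+\lambda_k\,,\qquad
\mc V_k=\mc V[\lambda_1,\dots,\lambda_k]\big/\nabla_k\mc V[\lambda_1,\dots,\lambda_k]\,.
$$
Multiplication by the $\lambda_s$ and permutations of the $\lambda_s$
commute with $\nabla_k$, so they act on $\mc V_k$.

\begin{lemma}\label{lem:rem}
For $k\geq1$, every class in $\mc V_k$ has exactly one representative free of $\lambda_k$.
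It is obtained from any representative by substituting $\lambda_k^\dagger$ for $\lambda_k$.
\end{lemma}
\begin{proof}
Let $p$ be free of $\lambda_k$.
Since $\nabla_k=\lambda_k-\lambda_k^\dagger$ is a difference of commuting operators,
$\lambda_k^np-(\lambda_k^\dagger)^np$ lies in its image.
Hence the substitution preserves classes.
It also fixes $p$ and kills
$\nabla_k(\lambda_k^np)=\lambda_k^{n+1}p-\lambda_k^n\lambda_k^\dagger p$,
which gives uniqueness.
\end{proof}

Denote by $c_{\lambda_1,\dots,\lambda_k}(a_1,\dots,a_k)\in\mc V_k$ the class of the bracket.
By the lemma, for every $k\geq0$ the space $C^k$ consists of the linear maps
$c:R^{\otimes k}\to\mc V_k$ such that
\begin{enumerate}
\item[C1.] replacing $a_s$ by $\partial a_s$ multiplies the value by $-\lambda_s$,
for $1\leq s\leq k$;
\item[C2.] permuting the pairs $(a_s,\lambda_s)$ by $\sigma\in S_k$
multiplies the value by $\sign(\sigma)$.
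\end{enumerate}
The differential and the contractions become
\begin{align}
(dc)_{\lambda_1,\dots,\lambda_{k+1}}(a_1,\dots,a_{k+1})
&=\sum_{s=1}^{k+1}(-1)^{s+1}{a_s}_{\lambda_s}
c_{\lambda_1,\skipped{s},\lambda_{k+1}}(a_1,\skipped{s},a_{k+1})\,,\label{eq:d}\\
(\iota_{a\otimes g}c)_{\lambda_2,\dots,\lambda_k}(a_2,\dots,a_k)
&=c_{\partial,\lambda_2,\dots,\lambda_k}(a,a_2,\dots,a_k)_\to\,g\,.\label{eq:i}
\end{align}
Indeed, the right-hand sides can be computed from any representatives of the values of $c$.
For \eqref{eq:d} this is because
${a_s}_{\lambda_s}\circ(\nabla_{k+1}-\lambda_s)=\nabla_{k+1}\circ{a_s}_{\lambda_s}$.
For \eqref{eq:i} it is because, by the Leibniz rule, the map
$p\mapsto p(\partial,\lambda_2,\dots,\lambda_k)_\to g$
intertwines $\nabla_k$ with $\partial+\lambda_2+\cdots+\lambda_k$.
Choosing the representatives free of the last variable
gives back the formulas of Section \ref{sec:defC}.

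\section{The variational complex.}\label{sec:Omega}

\subsection{$\mf g$-complexes.}

All commutators of operators are understood in the super sense.
For a Lie algebra $\mf g$, a \emph{$\mf g$-complex} is a complex $(B^\bullet,d)$
with operators $\iota_X$ of degree $-1$, linear in $X\in\mf g$, such that
the Lie derivatives $L_X=[d,\iota_X]$ satisfy
\begin{equation}\label{eq:cartan}
[\iota_X,\iota_Y]=0\,,\qquad[L_X,\iota_Y]=\iota_{[X,Y]}\,.
\end{equation}
As $d^2=0$, it follows that $[d,L_X]=0$ and
$[L_X,L_Y]=[d,[L_X,\iota_Y]]=L_{[X,Y]}$.
So this is the same as an action of the Lie superalgebra $\hat{\mf g}$ of \cite[Section 3.1]{DK1}.
An \emph{isomorphism} consists of an isomorphism of Lie algebras
and a graded linear bijection which intertwines the differentials and the contractions,
and hence the Lie derivatives.

\subsection{Evolutionary vector fields.}

The contraction with a vector field
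$X=\sum_{i,n}P_{i,n}\frac{\partial}{\partial u_i^{(n)}}$, $P_{i,n}\in\mc V$,
is the odd derivation of $\tilde\Omega^\bullet$
which kills $\mc V$ and sends $\delta u_i^{(n)}$ to $P_{i,n}$.
It commutes with $\partial$ exactly when $P_{i,n+1}=\partial P_{i,n}$ for all $i,n$,
and these $X$ form $\mf g^\partial$.
Thus $\mf g^\partial=\mc V^\ell$, where $P=(P_i)_{i\in I}$ has vector field,
contraction and bracket
$$
X_P=\sum_{i,n}(\partial^nP_i)\frac{\partial}{\partial u_i^{(n)}}\,,\qquad
\iota_P(\delta u_i^{(n)})=\partial^nP_i\,,\qquad
[P,Q]=X_P(Q)-X_Q(P)\,.
$$
Note that $X_P(f)=\iota_P\delta f$ for $f\in\mc V$.

\begin{remark}
A vector field means here the family of its coefficients.
If $\mc V$ contains the variables $u_i^{(n)}$, then $P_{i,n}=X(u_i^{(n)})$,
so this is the same as the derivation $X$ of $\mc V$.
For general $\mc V$ the derivation need not determine the coefficients.
The convention, implicit in \cite{DK1}, is then needed for the contraction to be defined.
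\end{remark}

The next fact is standard, and we include its proof for completeness.

\begin{proposition}\label{prop:standard}
The space $\mf g^\partial$ is a Lie algebra, and $(\Omega^\bullet,\delta)$
is a $\mf g^\partial$-complex.
\end{proposition}
\begin{proof}
A derivation of $\tilde\Omega^\bullet$ is determined by its values on $\mc V$
and on the $\delta u_i^{(n)}$.
In this way we get $\delta^2=0$ from the commutativity of the partial derivatives,
$[\delta,\partial]=0$ from \eqref{eq:comm},
and $[\iota_P,\iota_Q]=0$ for reasons of degree.
The derivation $[L_P,\iota_Q]$ kills $\mc V$, commutes with $\partial$,
and sends $\delta u_i^{(0)}$ to $\iota_P\delta Q_i-\iota_Q\delta P_i=[P,Q]_i$.
Hence it equals $\iota_{[P,Q]}$.
It follows that $[L_P,L_Q]=L_{[P,Q]}$.
Taking the commutator of this identity with $\iota_S$ gives the Jacobi identity,
because $P\mapsto\iota_P$ is injective.
All these operators commute with $\partial$, so they descend to $\Omega^\bullet$.
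\end{proof}

\section{Isomorphism of the two complexes.}\label{sec:proof}

\subsection{The determinant map.}

For $\xi\in\tilde\Omega^1$ and $a=\sum_i\alpha_i(\partial)u_i\in R$,
define $\langle\xi,a\rangle_\lambda\in\mc V[\lambda]$ by $\mc V$-linearity in $\xi$ and by
\begin{equation}\label{eq:pair}
\langle\delta u_i^{(n)},a\rangle_\lambda=\lambda^n\alpha_i(-\lambda)\,.
\end{equation}
Comparing with \eqref{eq:action}, we see that
\begin{equation}\label{eq:pair-d}
\langle\delta f,a\rangle_\lambda=a_\lambda f\,.
\end{equation}
For $f\in\mc V$ and $\xi_1,\dots,\xi_k\in\tilde\Omega^1$, put
\begin{equation}\label{eq:Psi}
\Psi(f\,\xi_1\wedge\cdots\wedge\xi_k)_{\lambda_1,\dots,\lambda_k}(a_1,\dots,a_k)
=f\det\big(\langle\xi_r,a_s\rangle_{\lambda_s}\big)_{r,s=1}^k\ \in\mc V_k\,,
\end{equation}
where $r$ numbers the rows and the empty determinant is $1$.
The determinant is $\mc V$-multilinear and alternating in the $\xi_r$,
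so $\Psi$ is well defined on $\tilde\Omega^k$.
Replacing $a_s$ by $\partial a_s$ multiplies the $s$-th column by $-\lambda_s$,
and permuting the pairs $(a_s,\lambda_s)$ permutes the columns.
Hence C1 and C2 hold, and $\Psi$ maps $\tilde\Omega^k$ to $C^k$.

\begin{proposition}\label{prop:bij}
The map $\Psi:\tilde\Omega^k\to C^k$ is surjective, with kernel $\partial\tilde\Omega^k$.
\end{proposition}
\begin{proof}
Let $p=(p_{i_1\cdots i_k})_{i_1,\dots,i_k\in I}$ be an array
with entries in $\mc V[\lambda_1,\dots,\lambda_k]$.
Replace each term $f\lambda_1^{n_1}\cdots\lambda_k^{n_k}$ of each entry $p_{i_1\cdots i_k}$
by $f\,\delta u_{i_1}^{(n_1)}\wedge\cdots\wedge\delta u_{i_k}^{(n_k)}$,
and call the sum of all these forms $\omega(p)$.
Every $k$-form arises in this way. Put also
$$
(\Alt p)_{i_1\cdots i_k}=\sum_{\sigma\in S_k}\sign(\sigma)\,
p_{i_{\sigma(1)}\cdots i_{\sigma(k)}}(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(k)})\,.
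$$
Then
\begin{gather}
\omega(\nabla_kp)=\partial\omega(p)\,,\qquad
\omega(\Alt p)=k!\,\omega(p)\,,\label{eq:omega}\\
\Psi(\omega(p))_{\lambda_1,\dots,\lambda_k}(u_{i_1},\dots,u_{i_k})
=(\Alt p)_{i_1\cdots i_k}\quad\text{in }\mc V_k\,.\label{eq:alt}
\end{gather}
For an array with a single term, these are, respectively, the Leibniz rule for $\partial$,
the anticommutativity of the $\delta u_i^{(n)}$,
and the definition of the determinant as a sum over $S_k$.
The general case follows by linearity.
Recall that, by C1, a cochain is determined by its values on the $u_i$.

Given $c\in C^k$, let $p$ be any array of representatives of these values.
By C2, the array $\Alt p$ represents the values of $k!\,c$.
So \eqref{eq:alt} gives $c=\Psi\big(\frac1{k!}\omega(p)\big)$, and $\Psi$ is surjective.

Since $\Alt$ commutes with $\nabla_k$, equation \eqref{eq:alt} shows that $\Psi$ kills
$\partial\omega(p)=\omega(\nabla_kp)$.
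Conversely, if $\Psi(\omega(p))=0$, then $\Alt p=\nabla_kq$ for some array $q$,
and \eqref{eq:omega} gives $k!\,\omega(p)=\partial\omega(q)$.
\end{proof}

\subsection{The differential: expansion along the first row.}

\begin{proposition}\label{prop:row}
For every $\omega\in\tilde\Omega^k$ we have $\Psi(\delta\omega)=d\Psi(\omega)$.
\end{proposition}
\begin{proof}
Let $\omega=f\,\xi_1\wedge\cdots\wedge\xi_k$, with each $\xi_r$ one of the $\delta u_i^{(n)}$.
Then $\delta\omega=\delta f\wedge\xi_1\wedge\cdots\wedge\xi_k$.
By \eqref{eq:pair-d}, the value of $\Psi(\delta\omega)$ on $a_1,\dots,a_{k+1}$ is
$$
\det\begin{pmatrix}
{a_1}_{\lambda_1}f&\cdots&{a_{k+1}}_{\lambda_{k+1}}f\\
\langle\xi_1,a_1\rangle_{\lambda_1}&\cdots&\langle\xi_1,a_{k+1}\rangle_{\lambda_{k+1}}\\
\vdots&&\vdots\\
\langle\xi_k,a_1\rangle_{\lambda_1}&\cdots&\langle\xi_k,a_{k+1}\rangle_{\lambda_{k+1}}
\end{pmatrix}
=\sum_{s=1}^{k+1}(-1)^{s+1}({a_s}_{\lambda_s}f)\,M_s\,,
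$$
where $M_s$ is the minor obtained by deleting the first row and the $s$-th column.
It has coefficients in $\mb F$, so $({a_s}_{\lambda_s}f)M_s={a_s}_{\lambda_s}(fM_s)$.
Moreover, $fM_s$ represents
$\Psi(\omega)_{\lambda_1,\skipped{s},\lambda_{k+1}}(a_1,\skipped{s},a_{k+1})$.
The sum is therefore \eqref{eq:d} for $c=\Psi(\omega)$.
\end{proof}

\subsection{Contractions: expansion along the first column.}

For $a=\sum_i\alpha_i(\partial)u_i\in R$ and $g\in\mc V$, put
$$
\kappa(a\otimes g)=\big(\alpha_i(-\partial)g\big)_{i\in I}\ \in\mc V^\ell=\mf g^\partial\,.
$$
If $P=\kappa(a\otimes g)$, then \eqref{eq:pair} and \eqref{eq:pair-d} give
\begin{equation}\label{eq:pair-i}
\iota_P\xi=\langle\xi,a\rangle_{\partial\,\to}\,g\quad(\xi\in\tilde\Omega^1)\,,\qquad
X_P(f)=(a_\partial f)_\to g\quad(f\in\mc V)\,.
\end{equation}

\begin{proposition}\label{prop:column}
\begin{enumerate}
\item[(a)] The map $\kappa$ induces a bijection $C_1\to\mf g^\partial$,
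and $\kappa[x,y]=[\kappa x,\kappa y]$ for $x,y\in R\otimes\mc V$.
\item[(b)] For $x\in R\otimes\mc V$ and $\omega\in\tilde\Omega^k$ we have
$\Psi(\iota_{\kappa x}\omega)=\iota_x\Psi(\omega)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\kappa$ kills $\partial a\otimes g+a\otimes\partial g$,
and in $C_1$ we have $\alpha(\partial)u_i\otimes g=u_i\otimes\alpha(-\partial)g$.
Hence $P\mapsto\sum_iu_i\otimes P_i$ is inverse to the induced map.
Let $x=a\otimes g$, $y=b\otimes h$, $P=\kappa x$ and $Q=\kappa y$.
By \eqref{eq:pair-i}, formula \eqref{eq:bracket} reads
$[x,y]=b\otimes X_P(h)-a\otimes X_Q(g)$.
As $X_P$ and $X_Q$ commute with $\partial$,
the image of this under $\kappa$ is $X_P(Q)-X_Q(P)$. This proves (a).

In (b), both sides vanish for $k=0$.
For $k\geq1$, take $\omega$ as in the previous proof and expand along the first column:
$$
\Psi(\omega)_{\lambda_1,\dots,\lambda_k}(a,a_2,\dots,a_k)
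=\sum_{r=1}^k(-1)^{r+1}f\,\langle\xi_r,a\rangle_{\lambda_1}N_r\,,
$$
where $N_r\in\mb F[\lambda_2,\dots,\lambda_k]$ is the minor obtained by deleting
the $r$-th row and the first column.
By \eqref{eq:i} and \eqref{eq:pair-i}, the value of $\iota_x\Psi(\omega)$ on $a_2,\dots,a_k$
is $\sum_r(-1)^{r+1}f\,(\iota_P\xi_r)N_r$.
This is also the value of $\Psi$ applied to
$$
\iota_P\omega=\sum_{r=1}^k(-1)^{r+1}f\,(\iota_P\xi_r)\,
\xi_1\wedge\skipped{r}\wedge\xi_k\,.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}\label{sec:end}

By Propositions \ref{prop:bij} and \ref{prop:column}(a),
the maps $\Psi$ and $\kappa$ induce bijections
$\Omega^\bullet\to C^\bullet$ and $C_1\to\mf g^\partial$.
By Propositions \ref{prop:row} and \ref{prop:column},
the operations $d$, $\iota_x$ and $[x,y]$ of Section \ref{sec:defC}
are obtained from $\delta$, $\iota_P$ and $[P,Q]$ by transport along these bijections.
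In particular, $d$ and $\iota_x$ preserve $C^\bullet$,
and the contraction and the bracket are well defined for classes in $C_1$.
By Proposition \ref{prop:standard}, $C_1$ is then a Lie algebra,
$C^\bullet$ is a $C_1$-complex,
and the pair $(\kappa^{-1},\Psi)$ is the required isomorphism.
\hfill$\square$

\begin{example}
The cochain attached to $\tint f\,\delta u_i^{(n)}$ sends $u_j$ to $\delta_{ij}(-\partial)^nf$.
So $d:C^0\to C^1=\mc V^\ell$ is the variational derivative.
For $\ell=1$, the form $\tint f\,\delta u\wedge\delta u'$ gives the class of
$f(\lambda_2-\lambda_1)$, that is, the $\lambda$-bracket
$\{u_\lambda u\}=-(2\lambda+\partial)f$.
\end{example}

\begin{remark}
The set $I$ is finite in Theorem \ref{th:main}.
For infinite $I$, use in Proposition \ref{prop:bij} only arrays
with finitely many non-zero entries.
The same proofs then identify $\Omega^\bullet$ with the complex of those cochains
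which vanish on almost all tuples $(u_{i_1},\dots,u_{i_k})$.
Contraction with $P\in\mc V^I$ corresponds to $\sum_i\iota_{u_i\otimes P_i}$,
which is a finite sum on each such cochain.
\end{remark}

\end{document}
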